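\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{const}{Construction}
\newproof{pf}{Proof}
\newproof{pot}{Proof of Theorem \ref{five}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{Classification of Mobile Six-Bar Loops with a Prismatic Joint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed linkages with six revolute or prismatic joints, at least one of them prismatic, that have a motion in which no joint is fixed. They fall into three types. In the first, the revolute axes form at most two groups of consecutive parallel lines. The second type is obtained from moving spherical four-bars by four constructions. The third consists of nine families of P5R linkages, given by explicit equations in the Denavit--Hartenberg parameters.
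\end{abstract}
\end{frontmatter}

\section{Introduction}

A closed loop with at most six revolute (R) or prismatic (P) joints is in general rigid, and it is an old problem to find all exceptions (see \cite{Schicho}). It is solved for four joints \cite{Delassus}, for five joints \cite{Karger,ALS,LLLY}, and for six joints and mobility two \cite{GLS}. For six joints and mobility one, some special classes have been determined, such as the angle-symmetric 6R linkages \cite{LS} and the 6R linkages of maximal genus \cite{HLSS}. Many examples with P-joints are known \cite{MR,TH}. The closest general results are due to Liu, Li, Li and Yang \cite{LLLY}. They classify C4R linkages, in which the P-joint is part of a cylindrical joint. They also prove that in a P5R linkage without parallel consecutive axes, a moving P-joint bisects the directions of its neighbours.

Here we solve the problem for every arrangement of six joints other than 6R, with no assumption on symmetry, genericity or genus. Ignoring the P-joints, divide the cycle of R-joints into maximal runs with parallel axes, called \emph{blocks}. A motion is \emph{non-degenerate} if no joint is fixed; otherwise it is a motion of a shorter loop. We exclude redundant joints, namely adjacent R-joints with the same axis, and parallel P-joints separated only by joints parallel to them.

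\begin{theorem}\label{main}
Let $L$ be a closed linkage with six R- or P-joints, at least one of them a P-joint, and with $k$ blocks. If $L$ has a non-degenerate motion, then one of the following holds.
\begin{enumerate}
\item $k\le2$.
\item $k=4$, and $L$ is obtained by one of Constructions \ref{cPP}--\ref{cfar}.
\item $k=5$, and $L$ belongs to one of the nine families of Theorem \ref{five}.
\end{enumerate}
Conversely, every such linkage with $k\le2$ is mobile over $\C$, the four constructions give mobile linkages, and each of the nine families contains a non-empty open set of linkages with a non-degenerate motion.
\end{theorem}

The proof starts from the fact that the displacement of a moving P-joint has a pole on the complex configuration curve. Studying a linkage at such points is the idea of bond theory \cite{HSS,ALS}. For $k=4$, the positions of the poles reduce the problem to the Riemann--Roch theorem on a curve of genus at most one. For $k=5$, they lead to two trilinear equations in three joint parameters. These equations play the role of the coupling spaces of \cite{HSS,HLSS}.

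\paragraph*{Structure of the paper} Section 2 introduces the spherical image and locates the poles. Section 3 treats $k\le3$, $k=4$ and $k=5$ in turn. Theorem \ref{main} is the union of Proposition \ref{few} and Theorems \ref{four} and \ref{five}.

\section{The spherical image and its bonds}

We write complex quaternions as $2\times2$ matrices, and dual quaternions as such matrices over $\C[\eps]$, $\eps^2=0$. Vectors are the traceless matrices. The sign $\equiv$ means equality up to an invertible scalar. We put
\[
Z(x)=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad G(w)=\begin{pmatrix}1&-w\\w&1\end{pmatrix}.
\]
Then $Z(e^{i\theta})$ is the rotation by $\theta$ about the vector $\operatorname{diag}(i,-i)$, and $G(\tan\frac\alpha2)$ is the rotation by $\alpha$ about a perpendicular vector.

A \emph{motion} is an irreducible algebraic curve of complex configurations with infinitely many real points. Let $C$ be its smooth projective model. For a function $f$ on $C$, let $f^*(z)=\overline{f(\bar z)}$. We call $f$ real if $f^*=f$.

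Links connected by P-joints have the same orientation, and we call them one \emph{frame}. A vector function on $C$ is \emph{fixed} in a frame if it has constant real coordinates there. Let $u_1,\dots,u_k$ be unit directions of the blocks. Let $\alpha_j\in(0,\pi)$ be the angle between $u_j$ and $u_{j+1}$, and put $c_j=\cos\alpha_j$, $w_j=\tan\frac{\alpha_j}2$. If $\theta_j$ is the total rotation in block $j$ and $x_j=e^{i\theta_j}$, then
\begin{equation}\label{sph}
Z(x_1)G(w_1)\cdots Z(x_k)G(w_k)\equiv1 .
\end{equation}
This is the \emph{spherical image} of the motion. We have $x_j^*=1/x_j$. Reversing $u_j$ inverts $x_j,w_{j-1},w_j$, up to changes of sign in the $x$'s.

Choose a point on each revolute axis. The polygon through these points closes, so
\begin{equation}\label{vec}
\sum v_j+\sum\lambda_lp_l=0 .
\end{equation}
Here there is one fixed vector $v_j$ for each frame, $p_l$ is the direction of a P-joint, and $\lambda_l$ is its displacement. Conversely, rotating frames together with an identity \eqref{vec} define a moving linkage: draw the polygon and put the axes through its vertices.

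Let $z\in C$, with local ring $\OO$ and local parameter $t$. We recall three facts from \cite[II.1]{Serre}. The $\OO$-lattices in $\C(C)^2$, up to scalars, are the vertices of a tree. The neighbours of a lattice $\Lambda$ correspond to the lines in $\Lambda/t\Lambda$. The vertices on a segment have the form $\langle e_1,t^de_2\rangle$ for a suitable basis.

A frame with rotation matrix $R$ gives the vertex $R\OO^2$, and its fixed vectors map this lattice into itself. A rotation about $u$ with parameter $x$ moves the vertex by $|\ord_zx|$ steps along the infinite path given by the eigenvectors of $u$. We call it the path of $u$. Two non-parallel vectors fixed in one frame have no common eigenvector, so their paths meet only in the vertex of that frame. Up to a factor, distances in the tree are the local distances of \cite{HSS}.

We call $z$ a \emph{bond} if it is a zero or a pole of some $x_j$.

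\begin{lemma}\label{types}
Let $k\in\{4,5\}$, let $z$ be a bond, and put $m_j=|\ord_zx_j|$. For some $j$, one of the following holds.
\begin{itemize}
\item[(a)] $m_{j-1}=m_{j+1}>0$, and the other $m$'s vanish.
\item[(b)] $k=5$, $m_{j\pm1}=0$, and $m_j=m_{j+2}+m_{j+3}$ with both summands positive.
\end{itemize}
\end{lemma}
\begin{pf}
Equation \eqref{sph} gives a closed walk in the tree with sides of lengths $m_j$. A run of consecutive sides of positive length does not backtrack, so there are at least two maximal runs. As $k\le5$, there are exactly two, and they cover the same segment in opposite directions.\qed
\end{pf}

\begin{lemma}\label{pole}
Assume that there is just one P-joint, with direction $p$, and that its displacement $\lambda$ has a pole at $z$. Assume that the vertices of all frames lie on a segment. Then the vertex of the frame of $p$ lies strictly between two of the others, and $p(z)$ interchanges the two lines that correspond to its neighbours on the segment. In particular:
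\begin{itemize}
\item[(i)] If the segment lies on the path of $u$, then $p\cdot u$ vanishes at $z$.
\item[(ii)] Suppose that the R-joints before and after the P-joint have non-parallel directions $u,u'$, and that their parameters have non-zero orders at $z$. Then $p\parallel u'-u$ if the orders have the same sign, and $p\parallel u'+u$ otherwise.
\end{itemize}
\end{lemma}
\begin{pf}
Write the vertices as $\langle e_1,t^de_2\rangle$, with $d=0$ for the frame of $p$. A matrix preserving such a lattice has regular diagonal entries, and its off-diagonal entries lie in $t^d\OO$ and $t^{-d}\OO$. By \eqref{vec}, the diagonal of $\lambda p$ is regular, so $p(z)$ is off-diagonal. Both its off-diagonal entries are non-zero, as $\det p=1$. Hence both signs of $d$ occur. This proves the first statement and (i).

For (ii), we may assume that both parameters vanish. The two lines are then the eigenline of $u$ for $i$ and the eigenline of $u'$ for $-i$. In this basis, $u$ and $u'$ are triangular with the same diagonal, so $u'-u$ is off-diagonal. The plane of off-diagonal matrices contains no second real direction, since otherwise both $u$ and $u'$ would be normal to it.\qed
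\end{pf}

Part (ii) is a form of the bisector condition in \cite[Lemma 4]{LLLY}.

\section{Classification}

\subsection{Linkages with at most three blocks}

\begin{proposition}\label{few}
If $k\le2$, then the complex configuration set has positive dimension at each of its points. If $k=3$, there is no non-degenerate motion.
\end{proposition}
\begin{pf}
For $k\le2$, the rotations close up when the total angle in each block is constant. Together with \eqref{vec}, this gives at most five equations in six unknowns. For $k=3$, the spherical image is a triangle, so all $x_j$ are constant. There are at most five R-joints, so some block is a single joint, and this joint is fixed.\qed
\end{pf}

\subsection{Linkages with four blocks}

Let $k=4$. Either there are two P-joints, or there is one P-joint and one block, say the first, has two R-joints. In a non-degenerate motion no $x_j$ is constant: if $x_1$ were constant, so would be $u_2\cdot u_4$, and hence $x_3$.

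Let $E_j$ be the space of vectors fixed in the frame between blocks $j$ and $j+1$, and let $E=E_1+\dots+E_4$. If the first block has two joints, let $E_0$ be the space for the frame between them. Unless stated otherwise, we use the coordinates of $E_4$. Equation \eqref{vec} says that
\begin{equation}\label{inE}
v=\lambda p+\mu q\in E\qquad\text{or}\qquad v=a+\lambda p\in E,
\end{equation}
respectively, where $a\in E_0$ and $a\perp u_1$. Conversely, every decomposition of $-v$ into elements of the $E_j$ gives a linkage. So we have to find all solutions of \eqref{inE}.

Let $Q=Z(x_1)G(w_1)Z(x_2)$ be the rotation of $E_2$. It traces a curve $\Gamma\subset\PP^3$ on the two distinct smooth quadrics
\[
T_1:\ u_1\cdot u_2=c_1,\qquad T_3:\ u_3\cdot u_4=c_3 .
\]
Thus $\Gamma$ is a conic, a twisted cubic, or a quartic of arithmetic genus one. On the quadric $\det Q=0$, each of $T_1,T_3$ cuts out two lines of each ruling, and these eight lines are distinct. Hence the bonds are smooth points of $\Gamma$, and all zeros and poles of the $x_j$ are simple.

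At a bond, let $e$ be an isotropic vector with $eQ=0$. It is orthogonal to $u_1$ at the zeros and poles of $x_1$, and to $u_4$ at those of $x_4$.

\begin{lemma}\label{E}
A real vector function $v$ on $\Gamma$ lies in $E$ if and only if:
\begin{itemize}
\item[(E1)] $vQ$ is regular on $\Gamma$, so that $vQ=\Lambda Q$ for a real linear map $\Lambda$;
\item[(E2)] if $\Gamma$ is a twisted cubic, the quadric $\langle Q,\Lambda Q\rangle$ is in the pencil of $T_1,T_3$.
\end{itemize}
Condition (E1) means that $v$ is regular outside the bonds, and has at each bond at most a simple pole with residue a multiple of $e$. Given (E1), condition (E2) is one real linear equation.
\end{lemma}
\begin{pf}
For $v\in E_4+E_2$, the products $vQ$ are exactly those given by skew-symmetric maps $\Lambda$. The remaining generators of $E$ are $u_1\times u_2=u_1u_2+c_1$ and $u_4\times u_3$. They give the symmetric maps of $T_1$ and $T_3$. So $v\in E$ if and only if $vQ=\Lambda Q$ with $\langle Q,\Lambda Q\rangle$ in the pencil.

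Since $\Gamma$ is linearly normal, a regular $vQ$ has the form $\Lambda Q$. Since $v$ is a vector, $\langle Q,\Lambda Q\rangle$ vanishes on $\Gamma$. The quadrics through the quartic form the pencil, and those through a twisted cubic form a net. For a conic, we can bring the quadric into the pencil by changing $\Lambda$ outside the plane of $\Gamma$. The local form of (E1) follows from the normal form $\operatorname{diag}(t,1)$ of $Q$ at a bond.\qed
\end{pf}

Each construction below starts from an arbitrary spherical four-bar motion $\Gamma$ in which no $x_j$ is constant.

\begin{const}\label{cPP}{(Two P-joints)}

I. Choose unit vectors $p\in E_4$ and $q\ne\pm p$ in $E_4$, $E_1$ or $E_2$. Let $D\subset\Gamma$ be the finite scheme $pQ\wedge qQ=0$. Let $\delta$ be its length, and write $qQ=r\,pQ$ on $D$.

II. Require $\delta\ge1$. If $\Gamma$ is a quartic, require that $\delta\ge3$, or that $\delta=2$ and $r$ is constant.

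III. Choose non-constant real functions $\lambda,\mu$ with poles bounded by $D$, such that $\lambda+r\mu$ is regular along $D$ and $v=\lambda p+\mu q$ satisfies (E2).
\end{const}

\begin{proposition}\label{PP}
Construction \ref{cPP} gives all non-constant solutions of $\lambda p+\mu q\in E$. Step III is always possible, except that (E2) may fail if $\delta=1$. The set $D$ is as follows.
\begin{itemize}
\item[(i)] If $q\in E_4$, then $D$ is empty unless $p,q\perp u_j$ for $j=1$ or $j=4$. In that case it consists of the zeros and poles of $x_j$.
\item[(ii)] If $q\in E_1$ and $p,q\not\parallel u_1$, then $D$ consists of the fibres of $x_1$ on which $q=\pm p$, and of the zeros and poles of $x_4$ at which $\det(p,q,e)=0$.
\item[(iii)] If $q=Qq_0Q^{-1}\in E_2$, then $D$ is the intersection of $\Gamma$ with the two lines $Qq_0=\pm pQ$. For a quartic, Step II says that one of them is a secant.
\end{itemize}
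\end{proposition}
\begin{pf}
The section $pQ$ has no zeros. Completing it to a local basis, we see that (E1) holds if and only if $\mu I_D$ and $\lambda+r\mu$ are regular, where $I_D$ is the ideal of $D$. As $\Gamma$ is a local complete intersection, the possible principal parts of $\mu$ form a space of dimension $\delta$, dual to $\OO_D$ under the residue pairing. They determine the principal parts of $\lambda$.

In genus zero, all principal parts occur. On a quartic, the residues of $\mu$ and of $\lambda$, taken with the regular differential, must both sum to zero. These conditions are given by $1,r\in\OO_D$. So the solutions modulo constants have dimension $\delta-\dim\langle1,r\rangle$, which gives Step II. Since $qQ$ has no zeros either, $\lambda$ is constant if and only if $\mu$ is.

Outside the bonds, $D$ is given by $q=\pm p$. At a bond where $q$ is regular, $(q-rp)Q=0$ means that $q-rp$ is a multiple of $e$. This proves (i), and (ii) away from the zeros and poles of $x_1$. At these points, $Q$ and $qQ$ have the same image, an eigenline of $u_1$, which $p$ does not preserve. In (iii), the two lines are the eigenspaces of the involution $Q\mapsto p^{-1}Qq_0$, and $r=\pm1$ on them.\qed
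\end{pf}

If $q\in E_1$ and one of $p,q$ is parallel to $u_1$, then both are fixed in one frame, and (i) applies after renumbering.

\begin{const}\label{cplanar}{(A planar subchain)}

I. Choose $v\in E$ with $v\perp u_1$, as given by case (i) of Proposition \ref{PP}.

II. Choose $a\in E_0$ and $p$ in $E_4$, $E_0$ or $E_1$, both orthogonal to $u_1$.

III. Solve the planar equation $a+\lambda p=v$ for $\lambda$ and the angle of $E_0$.
\end{const}

\begin{const}\label{cbis}{(The P-joint is next to the parallel pair)}

I. Put $p=u_1-u_4$. Write $p=e_4-e_1$, where $e_j$ is a multiple of the vector $e$ at the poles of $x_j$.

II. Choose a set $S$ of poles of $x_1x_4$ that contains a pole of $x_4$, and a function $\xi$ with divisor $\bar S-S$. Put $a=\xi e_1+\xi^*e_1^*$.

III. Choose a real function $\lambda$ whose poles are zeros or poles of $x_4$, such that $\lambda-\xi$ is regular at the poles of $x_4$.

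IV. Require that $v=a+\lambda p$ satisfies (E2) and is regular at the singular point of $\Gamma$, if there is one.
\end{const}

\begin{const}\label{cfar}{(The P-joint is not next to the parallel pair)}

I. Choose $p\in E_2$ with $p\not\parallel u_2$, and a non-empty set $S$ of zeros of $x_1$ at which $p\cdot u_1=0$. (At a zero of $x_1$ we have $u_1\cdot u_3=\pm1$, so $p=c_1u_3\mp u_2$ will do if $c_1\ne0$.)

II. Choose a set $S'$ of other zeros of $x_1$, possibly empty, and a function $\xi$ with divisor $S-\bar S-S'+\bar S'$. In the coordinates of $E_1$, with $u_1$ diagonal, put $a=\left(\begin{smallmatrix}0&\xi\\-\xi^*&0\end{smallmatrix}\right)$.

III. Choose a real function $\lambda$ with poles in $S\cup\bar S$, such that $\lambda p_{21}-\xi^*$ is regular on $S$.

IV. Proceed as in Step IV of Construction \ref{cbis}.
\end{const}

\begin{remark}
In the last two constructions, the finitely many choices of $S$ and $S'$ determine $\xi$ up to a complex factor, and $\xi$ determines $\lambda$ up to a constant. Steps III and IV are real linear conditions on this factor. If $\Gamma$ is smooth, or $\xi$ is regular at its singular point, there is at most one condition, so a solution exists. The condition is (E2) for a cubic and the residue theorem for a quartic.

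On a conic or a cubic, every choice of the sets is possible. On a smooth quartic, $\xi$ is a multiple of $x_1$ or $x_3^{\pm1}$ in Construction \ref{cfar}. In Construction \ref{cbis} it is a multiple of $x_4$ or $x_1x_4$, or else $S$ consists of one pole of each and is linearly equivalent to $\bar S$.
\end{remark}

\begin{theorem}\label{four}
Every linkage with $k=4$ and a non-degenerate motion is given by one of Constructions \ref{cPP}--\ref{cfar}, for a suitable numbering and orientation of the axes. All four constructions give mobile linkages.
\end{theorem}
\begin{pf}
For two P-joints this is Proposition \ref{PP}. Assume that there is one P-joint. Reading the loop backwards if necessary, we may assume that $p$ lies in $E_0$ or $E_4$, or that $p\in E_2$ and $p\not\parallel u_2$. Let $z$ be a pole of $\lambda$. By Lemma \ref{types}, the frames are placed in the tree in one of three ways.
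\begin{itemize}
\item $z$ is not a bond, and there are at most two vertices.
\item $z$ is a zero or pole of $x_1$, and all vertices lie on the path of $u_1$.
\item $z$ is a zero or pole of $x_4$, and the common vertex of $E_4,E_1$ lies between that of $E_0$ and that of $E_2,E_3$.
\end{itemize}
Lemma \ref{pole} excludes the first case. In the second it gives $p\cdot u_1=0$ at $z$. In the third it gives $p\in E_4$ and $p\parallel u_1\pm u_4$.

If $p$ lies in $E_0$ or $E_4$ and is orthogonal to $u_1$, we have Construction \ref{cplanar}. Otherwise $p\notin E_0$ and $a\ne0$, and both $\lambda=(v\cdot u_1)/(p\cdot u_1)$ and $a$ are rational on $\Gamma$.

Let $p\in E_4$. We may assume $p=u_1-u_4$. By the proof of Lemma \ref{pole}, $p$ is a combination of $e_1$ and $e_4$, as in Step I of Construction \ref{cbis}. Write $a=\xi e_1+\xi^*e_1^*$, where $\xi\xi^*$ is a non-zero constant. Then
\[
v=(\xi-\lambda)e_1+\xi^*e_1^*+\lambda e_4,
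\]
and $e_1,e_1^*,e_4$ are linearly independent. So (E1) says the following. Outside the bonds, $\xi$ and $\lambda$ are regular. At a pole of $x_1$, the functions $\xi^*,\lambda$ are regular and $\xi$ has at most a simple pole. At a pole of $x_4$, the functions $\xi^*,\xi-\lambda$ are regular and $\lambda$ has at most a simple pole. The conditions at the zeros are the conjugates of these. This is Construction \ref{cbis}.

Let $p\in E_2$, and let $S$ be the set of zeros of $x_1$ that are poles of $\lambda$. We have seen that $p\cdot u_1=0$ on $S$ and that $\lambda$ has no poles outside $S\cup\bar S$. Write $a$ as in Construction \ref{cfar}. By (E1), the zeros and poles of $\xi$ are among those of $x_1$. At a zero of $x_1$, in the coordinates of $E_1$, (E1) says that $\lambda p_{11}$ and $\lambda p_{21}-\xi^*$ are regular and $\lambda p_{12}+\xi$ has at most a simple pole. On $S$ we have $p_{11}=0$ and $p_{12}p_{21}\ne0$. Hence $\xi^*$ has a pole there, $\xi$ vanishes, and the poles of $\lambda$ and $\xi^*$ are simple. At any other zero of $x_1$, $\xi$ is non-zero and has at most a simple pole. This is Construction \ref{cfar}.

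The same computations show that Constructions \ref{cbis} and \ref{cfar} satisfy (E1). By Lemma \ref{E}, they give solutions of \eqref{inE}. Construction \ref{cplanar} does so by definition.\qed
\end{pf}

\subsection{Linkages with five blocks}

Now $L$ is a P5R linkage, with the P-joint between joints 5 and 1. Let $z$ be a pole of $\lambda$. By Lemmas \ref{types} and \ref{pole}, it is a bond of type (b) with $j=3$. We orient $u_1,u_3,u_5$ so that $x_1,x_3,x_5$ vanish at $z$. Then
\begin{equation}\label{atz}
p\parallel u_1-u_5,\qquad \ord_zx_3=\ord_zx_1+\ord_zx_5 .
\end{equation}

We take $p=u_1-u_5$ and use the Denavit--Hartenberg parameters of the five axes. Let $b_j$ be the signed distance of axes $j$ and $j+1$, divided by $\sin\alpha_j$. The offsets are $s_1+\lambda$, $s_2$, $s_3$, $s_4$, $s_5-\lambda$, with constants $s_j$. Reversing $u_j$ changes the signs of $c_{j-1},c_j,b_{j-1},b_j,s_j$. We remain free to reverse $u_2$ and $u_4$.

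\begin{theorem}\label{five}
If $k=5$ and $L$ has a non-degenerate motion, then the axes can be oriented so that $p\parallel u_1-u_5$,
\begin{equation}\label{common}
\begin{aligned}
s_1+s_5&=s_3-c_1s_2-c_4s_4,\\
b_5(1-c_5)&=-b_2(c_1+c_2)-b_3(c_3+c_4),
\end{aligned}
\end{equation}
and one of the following holds. We write $\mathbf b=(b_1,b_2,b_3,b_4)$ and $\mathbf s=(s_2,s_3,s_4)$.
\begin{enumerate}
\item $b_2=b_3=s_3=0$ and $(b_1^2+s_2^2)\sin^2\alpha_1=(b_4^2+s_4^2)\sin^2\alpha_4$.
\item $c_1=c_4$, $b_1=b_4$, $b_2=-b_3$, $s_2=-s_4$, $s_3=0$.
\item $c_1=c_4$, $c_2=c_3$, $b_1=-b_4$, $b_2=-b_3$, $s_2=-s_4$, $s_3=0$.
\item $c_1=-c_2$, $c_3=-c_4$, $b_1=b_2$, $b_3=b_4$, $s_2=s_4=0$.
\item $w_1w_2=w_3w_4$, $b_1=b_2=-b_3=-b_4$, $\mathbf s=0$.
\item $\sin\alpha_1\sin\alpha_3=\sin\alpha_2\sin\alpha_4$, $\mathbf b\parallel(c_3,-c_4,c_1,-c_2)$, $\mathbf s=0$. We include the limit case $c_1=\dots=c_4=0$, $b_1^2+b_3^2=b_2^2+b_4^2$, $\mathbf s=0$.
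\item $\mathbf b\parallel(c_4,1,1,c_1)$, $\mathbf s=0$, and
\begin{equation}\label{angle}
2(1+c_2)(1+c_3)=(1-c_1)(1-c_4)(1+c_5).
\end{equation}
\item \eqref{angle}, $c_1=c_4$, $w_1w_2w_3w_4=1$, $b_1=b_4$, $b_2=b_3$, $s_2=s_4$, $s_3=0$.
\item \eqref{angle}, $c_1=c_4$, $c_2=c_3=c_1^2-c_1-1$, $\mathbf b\parallel(c_1,1,1,c_1)$, $\mathbf s\parallel(1,2,1)$.
\end{enumerate}
Each of these families contains a non-empty open set of linkages with a non-degenerate motion.
\end{theorem}

The families have $8,7,6,6,5,5,5,5,3$ parameters. We first reduce the closure condition to equations in $x_2,x_3,x_4$. The proof is then divided into several lemmas.

For a dual quantity we write $\hat f=f+\eps\dot f$ and $\partial f=\dot f/f$. Let $\partial w_j=b_j$, and let $\partial x_j$ be $i$ times the $j$-th offset. The closure condition is \eqref{sph} for the $\hat x_j,\hat w_j$. Put
\[
N=G(w_1)Z(x_2)G(w_2)=\begin{pmatrix}x_2-w_1w_2&-w_2x_2-w_1\\ w_1x_2+w_2&1-w_1w_2x_2\end{pmatrix},
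\]
$N'=G(w_3)Z(x_4)G(w_4)$, and $M=NZ(x_3)N'$. The closure condition becomes
\begin{equation}\label{M}
\hat M\equiv\begin{pmatrix}1&\hat w_5\hat x_5\\-\hat w_5\hat x_1&\hat x_1\hat x_5\end{pmatrix},
\qquad M_{jl}=x_3N_{j1}N'_{1l}+N_{j2}N'_{2l}.
\end{equation}
So $x_1,x_5,\lambda$ are rational in $x_2,x_3,x_4$, and $C$ maps birationally to a curve in $(\PP^1)^3$. Taking determinants gives
\begin{equation}\label{det}
\hat M_{11}^2\,\hat x_1\hat x_5(1+\hat w_5^2)=\hat x_2\hat x_3\hat x_4\prod_{j=1}^4(1+\hat w_j^2).
\end{equation}
Since $\lambda$ cancels in $\hat x_1\hat x_5$, the quantity $\partial M_{11}$ is a constant $\beta$, with
\begin{equation}\label{beta}
2\beta=i(s_2+s_3+s_4-s_1-s_5)+\sum_{j=1}^4b_j(1-c_j)-b_5(1-c_5).
\end{equation}
Hence the trilinear polynomial $F=\dot M_{11}-\beta M_{11}$ vanishes on $C$. So does its conjugate $F^\dagger=x_2x_3x_4F^*$, which has the form $\dot M_{22}-\mathrm{const}\cdot M_{22}$. Conversely, a point of $(\C\setminus0)^3$ satisfies \eqref{M} for some $x_1,x_5,\lambda$ if
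\begin{equation}\label{config}
F=F^\dagger=0,\qquad (1+w_5^2)M_{11}M_{22}=\det M .
\end{equation}

We abbreviate
\[
\begin{aligned}
\gamma_1&=is_2-b_2-b_1,&\qquad\gamma_2&=is_2+b_2-b_1,\\
\gamma_1'&=is_4-b_3-b_4,&\gamma_2'&=is_4+b_3-b_4 .
\end{aligned}
\]
By \eqref{atz} and \eqref{det}, $M_{11}(z)\ne0$. Then \eqref{M} gives
\begin{equation}\label{orders}
\ord_zN_{22}=\ord_zx_1,\qquad \ord_zN'_{22}=\ord_zx_5 .
\end{equation}
So $z$ lies over the point $P=(\frac1{w_1w_2},0,\frac1{w_3w_4})$. Up to regular terms, $i\lambda$ equals $\partial M_{21}$. This has a pole at $z$ if and only if $\gamma_1\ne0$, and the pole then has order $\ord_zx_1$. The equation $F(P)=0$ gives
\begin{equation}\label{betaP}
\beta=b_1+b_4+\tfrac12\gamma_2(1+c_1)+\tfrac12\gamma_2'(1+c_4).
\end{equation}
Comparing \eqref{beta} with \eqref{betaP} proves \eqref{common}.

We need two expressions for $F$. The first is
\begin{equation}\label{F1}
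\begin{aligned}
F={}&x_3N_{11}N'_{11}(\partial N_{11}+\partial N'_{11}+is_3-\beta)\\
&+N_{12}N'_{21}(\partial N_{12}+\partial N'_{21}-\beta).
\end{aligned}
\end{equation}
For the second, index the monomials $x^\sigma$ by $\sigma=(\sigma_2,\sigma_3,\sigma_4)\in\{\pm1\}^3$, where $x_j$ occurs if $\sigma_j=1$. Write $M_{11}=\sum m_\sigma x^\sigma$. With $\sigma_1=\sigma_5=1$, the coefficient $m_\sigma$ is, up to sign, the product of the $w_j$ with $\sigma_j\ne\sigma_{j+1}$. We have $m_{-\sigma}=\pi_\sigma m_\sigma$, where $\pi_\sigma=-\sigma_2\sigma_4w_1^{\sigma_2}w_4^{\sigma_4}$. Using \eqref{betaP}, we get
\begin{equation}\label{F2}
\begin{gathered}
2F=\sum(U+\sigma_3V)m_\sigma x^\sigma,\qquad 2F^\dagger=\sum(U^\dagger+\sigma_3V)\pi_\sigma m_\sigma x^\sigma,\\
U=(is_2-b_1)\sigma_2+(is_4-b_4)\sigma_4-\beta_0,\\
U^\dagger=(is_2+b_1)\sigma_2+(is_4+b_4)\sigma_4-\bar\beta_0,\\
V=is_3-b_2\sigma_2-b_3\sigma_4,\qquad \beta_0=c_1\gamma_2+c_4\gamma_2'-is_3 .
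\end{gathered}
\end{equation}

\begin{lemma}\label{conc}
If $b_2=b_3=s_3=0$, then $L$ is in family 1.
\end{lemma}
\begin{pf}
Axes 2, 3, 4 meet in a point. It moves on a circle about axis 1, and on a circle about axis 5 which slides along $p$. Projection along $p$ is injective on the planes of both circles. As $\lambda$ is not constant, the projected circles have infinitely many common points. So they are the same ellipse, and the radii are equal. This is the remaining equation of family 1.\qed
\end{pf}

From now on we assume that $b_2,b_3,s_3$ are not all zero. Then $F\ne0$.

\begin{lemma}\label{prop}
$F$ and $F^\dagger$ are proportional if and only if $L$ is in family 2, possibly after reversing $u_4$.
\end{lemma}
\begin{pf}
By \eqref{F2}, $F=hF^\dagger$ means that $V=h\pi_\sigma V$ and $U=h\pi_\sigma U^\dagger$ for all $\sigma_2,\sigma_4$. We may assume that $V\ne0$ for $\sigma_2=-\sigma_4$. These two sign patterns give $w_1=w_4$ and $h=1$, and then $b_1=b_4$ and $\beta_0=\bar\beta_0$. For $\sigma_2=\sigma_4$ we have $\pi_\sigma<0$, so $V=0$. This means $s_3=0$ and $b_2=-b_3$. The remaining equations say that $s_2+s_4=0$ and $\beta_0=-2b_1c_1$. The last one follows from the others by the definition of $\beta_0$.\qed
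\end{pf}

\begin{lemma}\label{factor}
If $F$ and $F^\dagger$ have a common factor but are not proportional, then $L$ is in one of the families 3--6.
\end{lemma}
\begin{pf}
Let $\Phi$ be the greatest common divisor. The cofactors are coprime and involve at most two variables, so they cannot both vanish on $C$. Hence $\Phi$ vanishes on $C$, and it is a M\"obius relation between two of the variables. By \eqref{atz} and \eqref{orders}, $x_3$ is not one of them. Therefore both brackets in \eqref{F1} vanish on $C$.

Put $t=\frac{x_2-1}{x_2+1}$ and
\[
\tau_1=\frac{w_1w_2-1}{w_1w_2+1},\qquad \tau_2=\frac{w_1+w_2}{w_1-w_2},\qquad g_j=\gamma_j\frac{1-\tau_jt}{t-\tau_j}.
\]
Here $|\tau_1|<1<|\tau_2|$, and $g_2=\gamma_2t$ if $\tau_2=\infty$. Define $t',\tau_j',g_j'$ by replacing $x_2,w_1,w_2,\gamma_j$ with $x_4,w_4,w_3,\gamma_j'$. Then $2\partial N_{1j}=is_2+b_1+b_2+g_j$, and similarly for $N'_{j1}$. So
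\begin{equation}\label{g}
g_1+g_1'=k_1,\qquad g_2+g_2'=k_2,\qquad k_2-k_1=2is_3
\end{equation}
for constants $k_j$. The M\"obius map $t\mapsto t'$ preserves the imaginary axis. Recall that $\gamma_1\ne0$.

\emph{Case I: $\gamma_2=0$.} Then $\gamma_2'=0$, so $s_2=s_4=0$, $b_1=b_2\ne0$ and $b_3=b_4\ne0$. We are left with
\[
b_1\frac{1-\tau_1t}{t-\tau_1}=is_3-b_3\frac{1-\tau_1't'}{t'-\tau_1'} .
\]
For imaginary $t$, the left side traces the imaginary axis if $\tau_1=0$. Otherwise it traces the circle with diameter $[-b_1\tau_1,-b_1/\tau_1]$. The right side must trace the same curve. So either $\tau_1=\tau_1'=0$, which is family 4, or $s_3=0$ and $\{b_1\tau_1^{\pm1}\}=\{-b_3\tau_1'^{\pm1}\}$. In the latter case $b_1^2=b_3^2$. We may assume $b_3=-b_1$, and then $\tau_1=\tau_1'$. This is family 5.

\emph{Case II: $\gamma_2\ne0$.} The poles in \eqref{g} cancel, so the M\"obius map sends $\pm\tau_j$ to $\pm\tau_j'$. The only involution taking both $\tau_j$ to $-\tau_j$ is $t\mapsto-t$. Hence the map commutes with it, and $t'=ht^{\pm1}$ with $h$ real. The inequalities for the $\tau$'s exclude the exponent $-1$. Reversing $u_4$ if necessary, we have $t'=ht$ and $\tau_j'=h\tau_j$ with $h>0$.

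If $\tau_j\ne0,\infty$, then the $j$-th identity in \eqref{g} is equivalent to its values at $t=0,\infty$:
\begin{equation}\label{two}
\gamma_j+\gamma_j'/h=-k_j\tau_j,\qquad \gamma_j+h\gamma_j'=-k_j/\tau_j .
\end{equation}
If $\tau_j=0$ or $\tau_j=\infty$, it says that $k_j=0$ and that $\gamma_j+\gamma_j'/h=0$ or $\gamma_j+h\gamma_j'=0$, respectively. For $h=1$, we get $\gamma_j'=-\gamma_j$ and $k_j=0$. This is family 3.

Let $h\ne1$. Then $\gamma_j'/\gamma_j=-h(1-\tau_j^2)/(1-h^2\tau_j^2)$ takes different real values for $j=1,2$. Imaginary parts give $s_2=s_4=0$. So the $k_j$ are real, $s_3=0$, and $k_1=k_2$. If this constant is zero, then $\tau_1=0$, $\tau_2=\infty$ and $\gamma_1\gamma_2=\gamma_1'\gamma_2'$. This is the limit case of family 6. Otherwise \eqref{two} is equivalent to
\[
\gamma_j=K(1/\tau_j'-\tau_j'),\qquad \gamma_j'=-K(1/\tau_j-\tau_j)
\]
with one constant $K$. We have
\[
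\frac{\tau_1}{\tau_2}=\frac{\sin\alpha_2-\sin\alpha_1}{\sin\alpha_2+\sin\alpha_1},\qquad
\frac1{\tau_j}-\tau_j=\frac{2\sin\alpha_1\sin\alpha_2}{(-1)^jc_1-c_2}.
\]
Thus $\tau_1/\tau_2=\tau_1'/\tau_2'$ is the angle condition of family 6. Solving for the $b_j$ gives $\mathbf b\parallel(c_3,-c_4,c_1,-c_2)$.\qed
\end{pf}

In Lemmas \ref{short}--\ref{last} we assume that $F$ and $F^\dagger$ are coprime. They then define a curve $\Omega\subset(\PP^1)^3$ of tridegree $(2,2,2)$ and arithmetic genus one. By the Koszul complex, every trilinear form vanishing on $\Omega$ is a combination of $F$ and $F^\dagger$.

Let $d_j$ be the degree of $x_j$ on $C$, so that $d_2,d_3,d_4\le2$. By \eqref{atz}, $x_3$ has divisor $2z-2\bar z$. The functions $x_1,x_5$ have simple zeros at $z$, and $\lambda$ has just the simple poles $z,\bar z$.

If $d_2=d_4=2$, then $\Omega$ is the image of $C$. It has at most one singular point, which is therefore real. By \eqref{config}, all entries of $M$ are non-zero there. So $\lambda$ is regular at that point, and the $x_j$ and $M_{11}$ are units. In particular, no product of their powers has degree one.

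Following \cite{HSS}, we say that a bond of type (a) \emph{connects} joints $j-1$ and $j+1$, with multiplicity $m_{j+1}$. A bond of type (b) connects $j$ with $j+2$ and with $j+3$, with multiplicities $m_{j+2}$ and $m_{j+3}$. A connection is \emph{positive} if the two parameters both vanish or both have a pole, and \emph{negative} otherwise. Let $n_{jl}$ be the number of connections of $j$ and $l$, with conjugate bonds counted once. Apart from $z,\bar z$, only the pairs $14$, $24$ and $25$ can be connected, and
\[
d_2=n_{24}+n_{25},\qquad d_4=n_{24}+n_{14}.
\]

\begin{lemma}\label{short}
At a bond of type (a), $\partial x_j=\pm b_{j-1}\pm b_j$. The two signs agree if the connection is positive, and differ if it is negative.
\end{lemma}
\begin{pf}
The function $\lambda$ is regular there. After reversing axes, $x_{j-1}$ and $x_{j+1}$ vanish to order $m$. By the closure condition, the product
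\[
Z(\hat x_{j-1})G(\hat w_{j-1})Z(\hat x_j)G(\hat w_j)Z(\hat x_{j+1})
\]
is a scalar multiple of a regular invertible matrix. The determinant shows that the scalar is a unit times the $m$-th power of a local parameter. So the lower right entry $1-\hat w_{j-1}\hat w_j\hat x_j$ vanishes at the bond.\qed
\end{pf}

\begin{lemma}\label{signs}
All connections of joints 1 and 4 have the same sign. The same holds for joints 2 and 5.
\end{lemma}
\begin{pf}
By symmetry it suffices to prove the first claim. Assume it is false. Then $n_{24}=0$, and the zeros of $x_1$ are $z,a,a'$, with $x_4(a)=0$ and $x_4(a')=\infty$. All bonds other than $z,\bar z$ have type (a).

\emph{Case I: $d_2=2$.} We use the action of $\operatorname{Pic}^0(\Omega)$ on the smooth points of $\Omega$. Put $\zeta=z-\bar z\ne0$ and $\eta=a-\bar a$. The divisors of $x_3,x_4,x_1$ show that
\[
2\zeta=0,\qquad a'-\bar a'=\eta,\qquad 2\eta=\zeta .
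\]
The function $\lambda$ is invariant under $\iota(u)=z+\bar z-u$, and translation by $\zeta$ preserves its poles. Subtracting a real constant from $\lambda$, we get a function $X$ with $X(u+\zeta)=-X(u)$. Put $Y(u)=X(u-\eta)$, so that $Y\circ\iota=-Y$.

The functions $X^2,Y^2$ have degree four. They are invariant under the group of order four generated by $\iota$ and $\zeta$, so they are related by a M\"obius map. Translation by $-\eta$ sends $(X,Y)$ to $(Y,-X)$. Hence the relation is symmetric and $XY$ is not constant. It follows that
\[
X^2+Y^2=c+dX^2Y^2
\]
for constants $c,d$. At $z$ this gives $dY(z)^2=1$. The number $Y(z)$ is real, because the conjugate of $z-\eta$ is $\bar z+\eta=z-\eta$. Thus $d>0$.

At $a$ and at $a'$ we have $Y=\bar X$, and therefore
\[
(2\re X)^2=c+2|X|^2+d|X|^4 .
\]
Lemma \ref{short} for $j=5$ gives $\re\lambda=s_5$ at both points. As $d>0$, the values of $|X|$ agree as well. So $X(a')$ is $X(a)$ or its conjugate. In the first case $a'=\iota(a)$, and $Y(a)=Y(a')=-Y(a)$ forces $X(a)=0$. In both cases $X(\bar a')=X(a)$. Thus the zeros of $x_4$ form a fibre of $\lambda$, and so do its poles. Hence $x_4$ is a M\"obius function of $\lambda$.

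If the two connections of 2 and 5 had the same sign, one of $x_5x_2^{\pm1}$ would have degree one. So their signs differ, and by the same argument $x_2$ is a M\"obius function of $\lambda$. We obtain a bilinear $\Phi(x_2,x_4)$ vanishing on $\Omega$. Then $\Phi$ and $x_3\Phi$ span the same space as $F$ and $F^\dagger$. This is impossible, since these are coprime.

\emph{Case II: $d_2=1$.} Choose a coordinate $y$ on $C$ with $y(z)=0$ whose unit circle is the real locus. Write $[u]=(y-u)/(1-\bar uy)$. We may assume that the common bond of 2 and 5 is a zero of both $x_2$ and $x_5$, and lies at a real value $y=B$. Below, $\sim$ means equality up to a constant invertible dual factor.

By \eqref{orders} and since $\gamma_1\ne0$,
\[
(1-By)\hat N_{22}\sim y-\eps\rho,\qquad (1-By)\hat N_{21}\sim y-\hat r,
\]
with $\rho\ne0$. Here $r$ is finite, because $y=\infty$ is the zero of $N_{11}$. It is real, because $x_2(r)=-w_2^2x_2(0)$. On the unit circle, $|\hat N_{21}|^2+|\hat N_{22}|^2$ is constant. So
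\[
\hat\nu\,|y-\eps\rho|^2+|y-\hat r|^2\sim|1-By|^2
\]
for a real dual number $\hat\nu$ with $\nu>0$. Comparing coefficients, we find that
\begin{equation}\label{norm}
\nu=r(B+1/B)-1-r^2,\qquad \mu:=\dot r+\nu\rho\ \text{ is real}.
\end{equation}
The principal part of $i\lambda$ at $0$ is $-\rho/y$. Hence
\[
\hat x_1\sim[\eps\rho][a][a'],\quad \hat x_2\sim[B],\quad \hat x_3\sim y^2,\quad \hat x_4\sim[a]/[a'],\quad \hat x_5\sim[-\eps\rho][B].
\]

Let $R=NZ(x_3)G(w_3)$ and $S=G(w_4)Z(x_5)G(w_5)$. The closure condition and its determinant give
\[
Z(\hat x_1)\hat RZ(\hat x_4)\sim[\eps\rho][a]\operatorname{adj}\hat S .
\]
The lower right entry of this identity reads
\[
y^2(y-\hat r)-\hat t\,(y-\eps\rho)\sim(y-\eps\rho)\,[a]\,\hat q(y).
\]
Here $\hat t$ is an invertible constant, and $\hat q$ is a linear combination of $(y+\eps\rho)(y-B)$ and $(1+\eps\bar\rho y)(1-By)$. The lower left entry gives the same statement for $a'$, with a constant $\hat t'$ such that $t'=-w_3^2t$.

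The cubic on the left has roots $\eps\rho$, $a$ and $\hat g=\hat r-\eps\rho-a$. So $t=-ag$ and $\hat q\sim(\bar ay-1)(y-\hat g)$. Put $K=1-B^2$. Both quadratics above, written as $q_2y^2+q_1y+q_0$, satisfy $q_1+(B-\eps K\rho)q_2+(B-\eps K\bar\rho)q_0=0$. Therefore
\begin{equation}\label{key}
1+\bar a\hat g=(B-\eps K\rho)\bar a+(B-\eps K\bar\rho)\hat g .
\end{equation}

With $f=a-B$, the primal part of \eqref{key} is $(r-2B)\bar f=|f|^2-K$. If $r\ne2B$, then $a$ is real and $t=1-Br$. In the same way $t'=1-Br$, which contradicts $t'/t<0$. Hence $r=2B$, and
\[
|f|^2=K,\qquad g=B-f,\qquad t=f^2-B^2,\qquad \nu=1-2B^2 .
\]
The number $f$ is not purely imaginary, since $|a|\ne1$. If $t$ were real, then $f$ would be real and $t=\nu$. Likewise $t'=\nu$, a contradiction. So $t$ and $f$ are not real.

By \eqref{norm}, $\dot g=\mu-2K\rho$. The dual part of \eqref{key} becomes
\[
\mu\bar f=-2K\re(\rho\bar g).
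\]
Hence $\mu=0$ and $\re(\rho\bar g)=0$. The same holds for $g'=2B-a'$. So $g'/g$ is real, and since $t'/t$ is real, so is $a'/a$. Now $a-a'=g'-g\ne0$ shows that $a$ and $g$ lie on one real line through $0$. This line contains $a+g=2B\ne0$. Therefore $t=-ag$ is real, a contradiction.\qed
\end{pf}

\begin{lemma}\label{constant}
For a suitable orientation of $u_2$ and $u_4$, the function $M_{11}$ is constant on $C$, with value
\[
\kappa=-(1+w_1^2)(1+w_4^2)/(w_1w_4).
\]
Moreover, \eqref{angle} holds.
\end{lemma}
\begin{pf}
By \eqref{det}, $M_{11}^2$ is a constant multiple of $x_2x_3x_4/(x_1x_5)$. So it suffices to make the connections $14$ and $25$ positive and the connections $24$ negative.

If two connections $24$ had different signs, they would be of type (a). Lemma \ref{short} would then give $b_2=b_3=s_3=0$, which we have excluded. Together with Lemma \ref{signs}, this shows that each of the three pairs has only one sign. Reversing $u_2$ and $u_4$, we can prescribe any two of these signs.

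This leaves the case $n_{14}=n_{24}=n_{25}=1$, where $d_2=d_4=2$. We make $14$ and $25$ positive. If $24$ were positive too, $M_{11}$ would have degree one, which is impossible.

The value is $\kappa=M_{11}(P)$. Taking absolute values in \eqref{det} at a real point gives \eqref{angle}.\qed
\end{pf}

Put $H=M_{11}-\kappa$ and $H^\dagger=M_{22}-\kappa x_2x_3x_4$. These forms are linearly independent and vanish on $C$.

\begin{lemma}\label{span}
$F$ is a linear combination of $H$ and $H^\dagger$ if and only if $\mathbf s=0$ and $\mathbf b\parallel(c_4,1,1,c_1)$. This is the case if $d_2+d_4\ge3$.
\end{lemma}
\begin{pf}
Let $2F=hH+h'H^\dagger$. For $\sigma\ne\pm(1,1,1)$, this means $U+\sigma_3V=h+h'\pi_\sigma$. If $\sigma_2=-\sigma_4$, both values of $\sigma_3$ occur, so $s_3=0$ and $b_2=b_3$. Comparing the coefficients for $(1,1,1)$ and $(1,-1,1)$ gives $h'=4b_2/\kappa$. The six equations become
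\[
U+b_2(1+\sigma_2\sigma_4)=h+b_2(\sigma_2-c_1)(\sigma_4-c_4).
\]
Hence $s_2=s_4=0$, $b_1=c_4b_2$ and $b_4=c_1b_2$. Conversely, under these conditions all eight coefficients agree for $h=b_2(1-c_1)(1-c_4)$.

If $d_2+d_4=4$, then $H$ and $H^\dagger$ vanish on $\Omega$. If $d_2+d_4=3$, then $\Omega$ is the union of the smooth rational curve $C$ and a line. As $\Omega$ has arithmetic genus one, the two meet in a scheme of length two. So $H$ and $H^\dagger$ vanish on the line as well. In both cases they span the same space as $F$ and $F^\dagger$.\qed
\end{pf}

\begin{lemma}\label{last}
If $d_2=d_4=1$, then $L$ is in family 7, 8 or 9.
\end{lemma}
\begin{pf}
Put
\[
B=\frac1{w_1w_2},\quad A=\frac1{w_3w_4},\quad m=\frac{1/B-B}{1+w_1^2},\quad m'=\frac{1/A-A}{1+w_4^2}.
\]
In a suitable coordinate with $y(z)=0$, we have
\begin{equation}\label{param}
x_2=\frac{B-y}{1-By},\qquad x_3=\chi y^2,\qquad x_4=\frac{A-\omega y}{1-A\omega y},
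\end{equation}
where $|\chi|=|\omega|=1$ and $A^2,B^2\ne1$. Then
\[
\begin{aligned}
(1-By)N_{11}&=-m(1+w_1^2),\\
(1-By)N_{12}&=-(w_1+1/w_1)(1-(B+m)y),
\end{aligned}
\]
and there are similar formulas for $N'_{11}$ and $N'_{21}$.

After clearing denominators in $H=0$, the coefficient of $y$ gives $m+\omega m'=0$. So $\omega=\pm1$. Changing the signs of both $x_4$ and $w_4$ only changes the signs of $H$ and $F$. We therefore allow $w_4<0$ and assume $\omega=1$. Then $H=0$ is equivalent to
\[
m'=-m,\qquad A-B-m=-\chi mw_1w_4 .
\]
We square the second equation and use $mw_1^2=1/B-B-m$ and $mw_4^2=A-1/A-m$. This gives
\begin{equation}\label{AB}
(1-AB)\bigl(m(B-A)-1-AB+A^2+B^2\bigr)=0 .
\end{equation}
In particular $A\ne B$.

Put $g=\frac12\gamma_2m(1-c_1)$ and $h=\gamma_1(1+c_1)/(2m)$. Define $g',h'$ in the same way from $\gamma_j',m',c_4$. Then
\[
\partial N_{12}-\partial N_{12}(0)=\frac{-gy}{1-(B+m)y},\qquad \partial N_{11}=is_2-h(1/B-y).
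\]
We insert these and the primed versions into \eqref{F1}. The coefficients of $y$, $y^3$ and $y^2$ show that $F=0$ is equivalent to $g'=-g$, $h'=-h$ and
\begin{equation}\label{third}
g(A-B-2m)=m(A-B-m)\Bigl(i(s_2+s_3+s_4)-\beta-\frac hB+\frac hA\Bigr).
\end{equation}
With $\beta$ from \eqref{betaP}, the real parts of these equations involve only $\mathbf b$, and the imaginary parts only $\mathbf s$.

The first two equations leave a plane of vectors $\mathbf b$, with coordinates $\re g$ and $\re h$. By Lemma \ref{span}, $\mathbf b=(c_4,1,1,c_1)$ solves all three equations, and it has $\re g\ne0$. For $\re g=0$, the real part of the last bracket in \eqref{third} is
\[
\tfrac12\re h\,(A+1/A-B-1/B).
\]
So the real part of \eqref{third} holds on the whole plane if $AB=1$. Otherwise it holds exactly for $\mathbf b\parallel(c_4,1,1,c_1)$.

The imaginary parts of the first two equations say that $s_2=s_4$ and $s_2(c_1-c_4)=0$. Then \eqref{third} determines $s_3$ as a multiple of $s_2$. Since $m'=-m$, the equality $c_1=c_4$ is equivalent to $(1-AB)(A+B)=0$. Three cases remain.

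If $AB=1$, then $A-B=m(1+w_1^2)$ and $\gamma_j=\gamma_j'$, and \eqref{third} gives $s_3=0$. This is family 8.

If $A=-B$, then \eqref{AB} gives $m=(1-3B^2)/(2B)$, so $c_1=-2B^2/(1-B^2)$. From $w_2^2=w_3^2=1/(Bw_1)^2$ we get $c_2=c_3=c_1^2-c_1-1$, and \eqref{third} gives $s_3=2s_2$. This is family 9.

In all other cases $\mathbf s=0$, and we have family 7.\qed
\end{pf}

\begin{pot}
Necessity follows from Lemmas \ref{conc}--\ref{factor} and \ref{constant}--\ref{last}. We prove the converse, assuming \eqref{common} throughout.

\emph{Family 1.} By \eqref{common}, the two circles in Lemma \ref{conc} are mirror images in a plane orthogonal to $p$. So each point of one circle can be moved along $p$ onto the other. The rotation this requires at the common point is realized by three concurrent joints, for an open set of choices of their axes. For a general choice, all three joints move.

\emph{Families 2--6.} For a general member, $F$ and $F^\dagger$ vanish on an irreducible surface $\Sigma$ through $P$ whose real points are Zariski dense. It does not depend on $w_5$. In families 3--6, $\Sigma$ is the M\"obius relation found in Lemma \ref{factor}. Indeed, by \eqref{g} the brackets in \eqref{F1} are equal constants on $\Sigma$, and the second one vanishes at $P$.

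In family 2, $\Sigma$ is given by $F=0$. The two coefficients of $F$ with respect to $x_3$ are irreducible, because the $\gamma$'s are non-zero. They are not proportional, because \eqref{g} would otherwise put $L$ in family 3 or 6. So $F$ is irreducible. As $F=F^\dagger$, real values of the angles $\theta_2,\theta_4$ give a real $\theta_3$.

By \eqref{config}, the level curve of $\varphi=M_{11}M_{22}/\det M$ on $\Sigma$ for the value $1/(1+w_5^2)$ consists of configurations. Since $\gamma_1\gamma_1'\ne0$, the equation $F^\dagger=0$ shows that $X=N_{22}$ and $x_3$ are local coordinates on $\Sigma$ at $P$. It also shows that $N'_{22}$ is a unit times $X$, modulo $x_3$. By \eqref{M},
\[
\varphi=\varphi_0+\varphi_1X^2/x_3,
\]
where $\varphi_0,\varphi_1$ are regular at $P$, $\varphi_0(P)=1$ and $\varphi_1(P)\ne0$.

So a general level curve has exactly one branch through $P$, on which $X$ has order one and $x_3$ has order two. On this branch $x_1$ and $x_5$ have simple zeros and $\lambda$ has a pole. Hence all six joints move. After blowing up, these branches define a section of $\varphi$, so the general level curve is irreducible. Finally, the values of $\varphi$ on the real part of $\Sigma$ contain a subinterval of $(0,1)$. For regular values in this interval, the level curve has infinitely many real points.

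\emph{Families 8 and 9.} For a general member, the computation in Lemma \ref{last} shows that $H$ and $F$ vanish on the real rational curve \eqref{param}. The equations $H=H^\dagger=0$ and \eqref{angle} imply the last equation in \eqref{config}. All joints move if $\gamma_1\ne0$.

\emph{Family 7.} By Lemma \ref{span}, the curve $H=H^\dagger=0$ consists of configurations. The form $H$ is irreducible, so this curve has tridegree $(2,2,2)$. Take a member with $\mathbf b\ne0$ and $w_1w_2\ne1$ that also lies in family 8. Its motion \eqref{param} is a component of multiplicity one, since $x_3$ has degree two on it. So $H$ and $H^\dagger$ have independent differentials at a general real point of this motion. By the implicit function theorem, every nearby member of family 7 has a real arc of configurations on which all joints move.\qed
\end{pot}

\begin{example}{(A linkage in family 9)}
Take
\[
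(c_1,\dots,c_5)=\bigl(-\tfrac23,\tfrac19,\tfrac19,-\tfrac23,-\tfrac19\bigr),
\]
\[
(b_1,\dots,b_5)=(-2,3,3,-2,3),\qquad (s_1,\dots,s_5)=(5,3,6,3,5).
\]
All consecutive axes are skew, and no offset is identically zero. For $|y|=1$, the motion is
\[
x_2=\frac{1-2y}{2-y},\quad x_3=-y^2,\quad x_4=\frac{1+2y}{2+y},\quad x_1=yx_4,\quad x_5=-yx_2,
\]
with $\lambda=-\frac43\operatorname{Im}\frac{1+3i}{y}$. On this curve $M_{11}=-\frac{36}5$ and $\partial M_{11}=-\frac73+i$.
\end{example}

\begin{remark}
Several families have known relatives. Family 1 is the four-bar RPRS with a spherical joint. Family 3 is Bricard's plane symmetric linkage \cite{Baker} with one axis at infinity. Families 2 and 4 are prismatic analogues of the linkages of Dietmaier \cite{Dietmaier} and Wohlhart \cite{Wohlhart}, and the limit case of family 6 is an analogue of Bricard's orthogonal linkage. Family 8 appears to be Z.~Li's combination of a Goldberg linkage with a P4R linkage, as described in \cite[Section 1]{LLLY}. We know no earlier source for the general members of families 5, 6, 7 and 9.
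\end{remark}

\section{Conclusion}

Theorem \ref{main} describes all mobile loops of six R- and P-joints that contain a P-joint and have no fixed joint. Cylindrical, planar and spherical joints are chains of R- and P-joints, so loops with such joints are included whenever they have six joint freedoms and at least one of these is a translation. We have not determined the inequalities that describe which members of each family move over the reals. The 6R case remains open: there is no displacement function whose pole would single out a bond such as \eqref{atz}.

\end{document}
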